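# Nearest neighbors are minimax optimal for Gaussian functional classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $k$-nearest neighbors (kNN) classifier in the Gaussian functional model of Gadat, Gerchinovitz and Marteau. They proved a logarithmic lower bound for one tuning of $k$, and suspected that it holds for general $k$. We show that it does not. After a projection, the majority vote of the $n/2$ nearest trajectories is minimax optimal over Sobolev balls, at every separation and with no logarithmic loss. The proof rests on an exact identity: for any Hilbertian distance, the kNN vote is a spectrally filtered linear discriminant. We deduce matching upper and lower bounds on the excess risk that are uniform in $n$, $k$ and the dimension $d$. We also show that kNN attains the optimal rate $d/n$ of linear discriminant analysis with unknown covariance. A logarithmic barrier does appear for every $k$ when the classes are unbalanced, or when paths are compared in $\mathbb L^2$ distance. In both cases we find the exact rate.

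## 1 Introduction

In binary supervised classification, a label $Y\in\{0,1\}$ is predicted from an input $X$ using $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$. The kNN rule takes a majority vote among the $k$ inputs closest to $X$. In a fixed dimension $d$ its behavior is well understood. There are finite-sample bounds [9, 13] and expansions of the excess risk with leading terms $1/k$ and $(k/n)^{4/d}$ [15, 19, 7]. These results treat the rule as a local average, so they need $k/n\to0$ and they degrade quickly with $d$.

For functional inputs the guarantees are much weaker. Consistency requires extra conditions [8], which many Gaussian models satisfy [1]. The available rates are typically powers of $\log n$ [4], and such rates are unavoidable over nonparametric classes [16, 17]. A common remedy is to project the inputs before searching for neighbors [3]. In diffusion models [6], on the other hand, plug-in classifiers converge at polynomial rates [12, 11, 18]. We ask whether kNN, which fits no model, can do as well.

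**The functional model.** The input solves
$$dX(t)=\big(Yf(t)+(1-Y)g(t)\big)\,dt+dW(t),\qquad t\in[0,1],\quad X(0)=0,$$
where $f,g\in\mathbb L^2([0,1])$ are unknown and $W$ is a Brownian motion independent of $Y$. We set
$$p=\mathbb P(Y=1)\in(0,1),\qquad \tau=\log\frac{1-p}{p},\qquad \Delta=\|f-g\|.$$
Fix an orthonormal basis $(\varphi_j)_{j\ge1}$, and let $\mathcal H_s(R)=\{h:\sum_j j^{2s}\langle\varphi_j,h\rangle^2\le R^2\}$.

Gadat, Gerchinovitz and Marteau [12] treat the case $\tau=0$. For $0<\Delta_0\le R/2$ and large $n$, their Theorem 2 states that every classifier has a worst-case excess risk of at least
$$c_{s,R}\,\min\big\{n^{-s/(2s+1)},\ n^{-2s/(2s+1)}/\Delta_0\big\}\tag{1.1}$$
over $f,g\in\mathcal H_s(R)$ with $\Delta\ge\Delta_0$. Their plug-in rule attains this bound up to logarithms. They also show that kNN on $d$ coefficients, with the classical choice $k\approx n^{4/(4+d)}$, cannot beat $(\log n)^{-2s}$. They leave a lower bound for general $k$ as an open problem, and expect it to be logarithmic too [12, Section 4.2].

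**Some notation.** Write $\langle\varphi,X\rangle=\int_0^1\varphi\,dX$. For summable weights $w_1\ge w_2\ge\dots\ge0$ with $w_1>0$, let
$$\rho_w(X,X')^2=\sum_jw_j\langle\varphi_j,X-X'\rangle^2.$$
The classifier $\Phi_{k,w}$ outputs $1$ when more than half of the $k$ nearest inputs for $\rho_w$ have label $1$. Three examples are of interest.

- The *projected distance* of [12] has $w_j=\mathbf 1_{j\le d}$. We then write $\Phi_{k,d}$.
- The *$\mathbb L^2$ distance between paths* has $\varphi_j(t)=\sqrt2\cos((j-\frac12)\pi t)$ and $w_j=((j-\frac12)\pi)^{-2}$, by integration by parts.
- Two equivalent Gaussian measures with a common covariance on a Hilbert space, with the norm as distance, reduce to this setting. The $w_j$ are the eigenvalues of the covariance.

The excess risk is $\mathcal E(\Phi)=\mathbb P(\Phi(X)\ne Y)-\inf_{\Phi'}\mathbb P(\Phi'(X)\ne Y)$, where the probability includes the sample. We write $\mathcal W(\Phi)$ for its supremum over $f,g\in\mathcal H_s(R)$ with $\Delta\ge R/2$. Finally, $b_d^2=\sum_{j>d}\langle\varphi_j,f-g\rangle^2$ and
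$$\ell=\log\frac{en}{k},\qquad \varepsilon_{k,d}^2=\Big(1+\frac d\ell\Big)\Big(\frac1k+\tau^2\Big(\frac kn\Big)^{4/d}\Big).$$

**Main contributions and outline of the paper.** Section 2 computes the law of the kNN vote exactly. Sections 3 and 4 derive upper and lower bounds, which combine as follows.

- The risk of kNN with a projected distance is determined up to constants.

  **Theorem (A).** *Suppose that $\Delta$ and $|\tau|/\Delta$ are bounded, that $k\le n/2$, and that $\tau=0$ or $d\ge5$. With constants independent of $n$, $k$ and $d$,*
  $$\mathcal E(\Phi_{k,d})\asymp\min\Big\{\Delta,\ \frac{b_d^2+\varepsilon_{k,d}^2}{\Delta}\Big\}.$$

- The open problem of [12] has a negative answer.

  **Theorem (B).** *If $\tau=0$, the rule with $k=\lfloor n/2\rfloor$ and $d=\lceil n^{1/(2s+1)}\rceil$ attains the minimax rate (1.1). For balanced Gaussian classes in $\mathbb R^d$ with unknown covariance, kNN with an estimated Mahalanobis distance attains the rate $d/(n\Delta)$.*

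- The logarithmic barrier is caused by imbalance or by anisotropy of the distance.

  **Theorem (C).** *For fixed $\tau\ne0$,*
  $$\inf_{k,d}\mathcal W(\Phi_{k,d})\asymp\Big(\frac{\log\log n}{\log n}\Big)^{2s},\qquad \inf_{k,w}\mathcal W(\Phi_{k,w})\asymp(\log n)^{-2s}.$$
  *For the $\mathbb L^2$ distance between paths and any fixed $\tau$, $\ \inf_k\mathcal W(\Phi_{k,w})\asymp(\log n)^{-2\min(s,2)}$.*

The proofs are in Appendices A, B and C.

**Other useful notation.** For a parameter $A\ge1$, we often assume
$$0<\Delta\le A,\qquad|\tau|\le A\Delta.\tag{H}$$
The letters $c,C$ denote positive constants that may change from line to line. Under (H) they depend only on $A$. In statements about Sobolev balls they may depend on $s$, $R$, a fixed $\tau$, and the constants in (3.1) below. Throughout, $Z=(Z_j)$ is a sequence of independent standard Gaussian variables.

## 2 Preliminary results

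### 2.1 Bayes classifier

Let $\delta_j=\langle\varphi_j,f-g\rangle$ and $x_j=\langle\varphi_j,X\rangle-\frac12\langle\varphi_j,f+g\rangle$. Given $Y$, the sequence $x$ has the law of $(Y-\frac12)\delta+Z$. The log-likelihood ratio is $L=\sum_j\delta_jx_j$. With $y=L-\tau$, the Bayes classifier is $\Phi^\star=\mathbf 1_{y>0}$, and
$$\mathcal E(\Phi)=\mathbb E\big[\tanh(|y|/2)\,\mathbf 1_{\Phi(X)\ne\Phi^\star(X)}\big].\tag{2.1}$$
In particular, $\mathcal E(\Phi)\le C\Delta$ for every $\Phi$ under (H).

Write $x=z\delta/\Delta+x^\perp$ with $z=L/\Delta$. The variable $z$ is a mixture of $\mathcal N(\pm\Delta/2,1)$. It is independent of $x^\perp$, which is standard Gaussian on the orthogonal complement of $\delta$.

The Bayes risk is $\beta(\Delta)=p\,\mathbb P(Z_1\le\frac\tau\Delta-\frac\Delta2)+(1-p)\,\mathbb P(Z_1\le-\frac\tau\Delta-\frac\Delta2)$, so
$$\beta'(\Delta)=-\sqrt{\tfrac{p(1-p)}{2\pi}}\ \exp\Big(-\frac{\tau^2}{2\Delta^2}-\frac{\Delta^2}8\Big).\tag{2.2}$$

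For an interval of integers $I$, let $M_I(x)=\sup_{I'}|\sum_{j\in I'}\delta_jx_j|$, the supremum being over subintervals of $I$. Put $M=M_{\{1,2,\dots\}}$. A monotone sequence $(c_j)$ with values in $[0,1]$ is a mixture of indicators of intervals. Hence
$$\Big|\sum_{j\in I}c_j\delta_jx_j\Big|\le M_I(x).\tag{2.3}$$
Doob's inequality gives $\mathbb E\,M_I(Z)^2\le16\sum_{j\in I}\delta_j^2$. By comparison with the maximum of a Brownian motion on $[0,\Delta^2]$, each exponential moment of $M(x)$ and of $M(x^\perp)$ is bounded under (H).

### 2.2 The vote is a filtered linear discriminant

For a nonnegative sequence $a$ with $\sum_jw_ja_j<\infty$, let
$$Q_a=\sum_jw_j(Z_j+\sqrt{a_j})^2,\qquad F_a(t)=\mathbb P(Q_a\le t).$$
The function $F_a$ is continuous, and positive on $(0,\infty)$. Let $U$ have the law of $t-Q_a$ given $Q_a\le t$. Define the *filter*
$$\lambda_{a,t}(\omega)=\mathbb E\,e^{-U/(2\omega)}\quad(\omega>0),\qquad\lambda_{a,t}(0)=0.$$
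It is nondecreasing in $\omega$ and takes values in $[0,1)$.

Given $X$, put
$$a_j(r)=(1-r)(x_j+\delta_j/2)^2+r(x_j-\delta_j/2)^2,\qquad F_r=F_{a(r)},\qquad r\in[0,1].$$
The squared distance from $X$ to a training input of class $0$ or $1$ has distribution function $F_0$ or $F_1$, respectively. Let $T$ be the $(k+1)$-th smallest squared distance, and let $B=pF_1(T)+(1-p)F_0(T)$ be the mass of the corresponding ball. For $k=n$ we set $T=\infty$, $B=1$ and $\lambda\equiv0$.

**Proposition 1.** *Almost surely, for all $t>0$ and $0\le r'\le r\le1$,*
$$\log\frac{F_r(t)}{F_{r'}(t)}=\sum_j\delta_jx_j\int_{r'}^r\lambda_{a(u),t}(w_j)\,du.\tag{2.4}$$
*Given $(X,T)$, the labels of the $k$ nearest neighbors, listed in random order, are i.i.d. with log-odds*
$$V=\sum_j\bar\lambda_j\,\delta_jx_j-\tau,\qquad\bar\lambda_j=\int_0^1\lambda_{a(r),T}(w_j)\,dr.\tag{2.5}$$
*The mass $B$ is independent of $X$. For $k<n$ it is distributed as the $(k+1)$-th smallest of $n$ independent uniform variables.*

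Thus kNN uses the Bayes score $y=\sum_j\delta_jx_j-\tau$ with each coordinate shrunk by a factor $\bar\lambda_j$. If $U$ were exponential with mean $2\nu$, the filter would be $\omega/(\omega+\nu)$, which is the filter of ridge-regularized discriminant analysis.

The proof combines two classical tools: the Poisson representation of noncentral chi-square laws, and conditioning on the $(k+1)$-th distance as in [9]. By (2.3) and (2.4),
$$|\log F_r(t)-\log F_{r'}(t)|\le|r-r'|\,M(x),\qquad e^{-M(x)}B\le F_r(T)\le e^{M(x)}B.\tag{2.6}$$
Markov's and Chebyshev's inequalities for the binomial law give
$$\mathbb P\Big(B<\frac k{2n}\Big)\le\min\Big\{\frac12,\frac2k\Big\},\qquad\mathbb P\Big(B>\frac{3k}{2n}\Big)\le\frac6k.\tag{2.7}$$

### 2.3 Control of the filter and of the vote

**Lemma 1.** *Fix $a$ and $t>0$. Write $F=F_a(t)$ and $\lambda=\lambda_{a,t}$. The function $\log F_a$ is concave; let $h$ be its right derivative at $t$.*

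*(a) The variable $U$ is stochastically smaller than an exponential variable with rate $h$. The function $\omega\mapsto\lambda(\omega)/\{\omega(1-\lambda(\omega))\}$ is nondecreasing and at least $2h$.*

*(b) $\sum_j\lambda(w_j)^2a_j\le2\log(1/F)$.*

*(c) If $F\le4/5$, then $h\ge\frac1{26}\sqrt{\log(1/F)/v}$, where $v=\sum_jw_j^2(1+2a_j)$.*

*(d) If $w_j=\mathbf 1_{j\le d}$ and $|a|=\sum_{j\le d}a_j$, then*
$$\frac{F^{2/d}}{10+3|a|/d}\le1-\lambda(1)\le5F^{2/d}e^{|a|/d}.$$

**Lemma 2.** *Given $(X,T)$, the rule $\Phi_{k,w}$ differs from $\mathbf 1_{V>0}$ with probability at most $2e^{-\sqrt k|V|/2}$. If $V\le k^{-1/2}$, it outputs $0$ with probability at least $1/21$. If $V\ge-k^{-1/2}$, it outputs $1$ with probability at least $1/21$.*

## 3 Upper bounds on the excess risk

### 3.1 From the vote to the risk

Only the sign of $V$ has to be correct. We may therefore compare $V$ with any positive multiple of $y$.

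**Lemma 3.** *Assume (H). Let $G$ be an event and $\gamma$ a random variable, both determined by $(X,T)$. Suppose that on $G$ we have $\gamma>0$ and*
$$\frac{|V-\gamma y|+k^{-1/2}}{\gamma}\le H(x^\perp)\,e^{2z^2/9}$$
*for some function $H$. Then $\mathcal E(\Phi_{k,w})\le\mathbb P(G^c)+C\,\mathbb E[H(x^\perp)^2]/\Delta$.*

### 3.2 Projected distances and minimax optimality

**Theorem 1.** *Assume (H). Let $1\le k\le n/2$, and suppose that $\tau=0$ or $d\ge5$. Then*
$$\mathcal E(\Phi_{k,d})\le C\min\Big\{\Delta,\ \frac{b_d^2+\varepsilon_{k,d}^2}\Delta\Big\}.$$

**Corollary 1.** *Let $\tau=0$, $n\ge2$, $k=\lfloor n/2\rfloor$ and $d=\lceil n^{1/(2s+1)}\rceil$. For every $\Delta_0>0$,*
$$\sup_{\substack{f,g\in\mathcal H_s(R)\\ \|f-g\|\ge\Delta_0}}\mathcal E(\Phi_{k,d})\le C\min\big\{n^{-s/(2s+1)},\ n^{-2s/(2s+1)}/\Delta_0\big\}.$$

*Proof.* We have $\Delta\le2R$, $b_d\le2Rd^{-s}$ and $\varepsilon_{k,d}^2\le6d/n$. Apply Theorem 1, and use $\min\{\Delta,u^2/\Delta\}\le\min\{u,u^2/\Delta_0\}$. ∎

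**Remark 1 (Relation to earlier bounds).**

- Corollary 1 matches (1.1) up to a constant, whereas the upper bound of [12] carries logarithmic factors. It does not contradict the kNN lower bound of [12], which concerns a much smaller $k$.
- For fixed $d$ and $\tau\ne0$, Theorem 1 gives the order $1/k+(k/n)^{4/d}$ known from [15, 19, 7]. The restriction $d\ge5$ also appears in [7]. Those expansions fix $d$ and keep $k$ polynomially smaller than $n$, so they exclude the regime of Corollary 1.
- The bias constant in [15] can vanish. Table 1 there reports an optimal $k$ of 103 for two balanced univariate Gaussian samples of expected total size 200. Theorem 1 explains this observation and gives the dependence on $d$.
- High-dimensional analyses such as [14] let $d\to\infty$ with $n$ fixed. They give limits of the error rather than rates.

*Sketch of the proof of Theorem 1.* In the projected model all the $\bar\lambda_j$ equal a common value $\bar\lambda$, so $V=\bar\lambda y-(1-\bar\lambda)\tau$. When $\tau=0$, the sign of $V$ is correct at every radius. A large ball only weakens the signal, by the factor $\bar\lambda\approx(1+d/\ell)^{-1/2}$. Since $k$ votes detect log-odds of size $k^{-1/2}$, and since $1-\bar\lambda\approx(k/n)^{2/d}$, errors occur where $|y|\lesssim\varepsilon_{k,d}$. This region contributes $\varepsilon_{k,d}^2/\Delta$ to (2.1). □

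### 3.3 Unknown covariance

Optimality does not require exact isotropy or a known noise covariance. Suppose that $X\mid Y\sim\mathcal N(\mu_Y,\Sigma)$ in $\mathbb R^d$, with $p=1/2$ and with $\mu_0,\mu_1$ and the invertible matrix $\Sigma$ unknown. Here $\Delta=|\Sigma^{-1/2}(\mu_1-\mu_0)|$.

Given $2n$ examples, compute the pooled within-class covariance $\widehat\Sigma$ from the first $n$. Let $\widehat\Phi$ be the kNN rule on the other $n$, with $k=\lfloor n/2\rfloor$ and distance $|\widehat\Sigma^{-1/2}(X-X')|$.

**Theorem 2.** *If $3\le d\le n-2$ and $0<\Delta\le A$, then $\mathcal E(\widehat\Phi)\le C\min\{\Delta,\ d/(n\Delta)\}$.*

This order is optimal even when $\Sigma$ is known. The proof of [12, Theorem 2] gives a matching lower bound once $d$ exceeds an absolute constant and $\Delta\ge\sqrt{d/n}$.

### 3.4 Polynomially decaying weights

Consider weights such that, for some $\alpha>1/2$ and $c_1,c_2>0$,
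$$c_1j^{-2\alpha}\le w_j\le c_2j^{-2\alpha}\qquad(j\ge1).\tag{3.1}$$
The $\mathbb L^2$ distance between paths has $\alpha=1$.

**Theorem 3.** *Fix $\tau$ and assume (3.1). For $k=\lceil\sqrt n\,\rceil$ and $n$ large enough,*
$$\mathcal W(\Phi_{k,w})\le C(\log n)^{-2\min(s,2\alpha)}.$$

## 4 Lower bounds on the excess risk

### 4.1 Projected distances

Theorem 1 is sharp for each pair $(f,g)$, and not only in the worst case.

**Theorem 4.** *Assume (H). For all $1\le k\le n$ and $d\ge1$,*
$$\mathcal E(\Phi_{k,d})\ge c\min\Big\{\Delta,\ \frac{b_d^2+\varepsilon_{k,d}^2}\Delta\Big\}.$$

**Corollary 2.** *If $\tau=0$ and $k\le n/2$, then $\inf_d\mathcal W(\Phi_{k,d})\asymp1/k+(k\ell)^{-2s/(2s+1)}$. Moreover, as $n\to\infty$,*
$$\inf_{k,d}\mathcal W(\Phi_{k,d})\asymp\begin{cases}n^{-2s/(2s+1)}&\text{if }\tau=O(n^{-1/2}),\\ (n^{2q}\log n)^{-2s/(2s+1)}&\text{if }|\tau|=n^{-q}\text{ with a fixed }q\in(0,1/2),\\ (\log\log n/\log n)^{2s}&\text{if }\tau\ne0\text{ is fixed.}\end{cases}$$

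In the balanced model, every $k$ growing like a power of $n$ therefore gives a polynomial rate. Minimax optimality requires $k\asymp n$.

### 4.2 Logarithmic lower bounds for every $k$

**Theorem 5.** *Fix $s$, $R$ and $\tau$, and let $n$ be large enough. Set $J=\lceil48\log n\rceil$, $g=0$ and $f=\frac R2(\varphi_1+J^{-s}\varphi_J)$.*

*(a) If $\tau\ne0$, or if $w_J\le w_1/2$, then $\mathcal E(\Phi_{k,w})\ge c(\log n)^{-2s}$ for every $k$.*

*(b) If $\tau\ne0$, then $\mathcal E(\Phi_{\hat k,w})\ge c(\log n)^{-3s}$ for every choice $\hat k$, which may depend on the sample, on $X$ and on $(f,g)$.*

*In (a) and (b), neither $c$ nor the threshold on $n$ depends on $w$.*

*(c) Under (3.1), $\mathcal W(\Phi_{k,w})\ge c(\log n)^{-2\min(s,2\alpha)}$ for every $k$.*

The pair $(f,g)$ in (a) does not depend on $(k,w)$. So (a) also covers any selection of $(k,w)$ on an independent sample. Part (b) needs no sample splitting for $k$. It covers cross-validation and local choices of $k$ such as those of [13, 2].

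Theorem (C) follows from Corollary 2 and Theorems 3 and 5. For the infimum over $w$, take $\alpha=\max(s,1)$ in Theorem 3.

We leave two questions open: a two-sided formula like Theorem (A) for arbitrary weights, and a lower bound when the distance is also selected on the voting sample.

## Appendix A. Proof of the preliminary results

### A.1 Proof of Proposition 1

The variable $(Z_j+\sqrt{a_j})^2$ is chi-square with $1+2N$ degrees of freedom, where $N$ is Poisson with mean $a_j/2$. Two further degrees of freedom add $2\zeta$, with $\zeta$ an independent standard exponential variable. Differentiating the Poisson weights gives
$$\partial_{a_j}F_a(t)=\tfrac12\big\{\mathbb P(Q_a+2w_j\zeta\le t)-\mathbb P(Q_a\le t)\big\}=-\tfrac12F_a(t)\,\lambda_{a,t}(w_j).\tag{A.1}$$

Let $a^m(u)$ have coordinates $a_j(u)$ for $j\le m$ and $a_j(r')$ for $j>m$. Since $a_j'(u)=-2\delta_jx_j$,
$$\log\frac{F_{a^m(r)}(t)}{F_{r'}(t)}=\int_{r'}^r\sum_{j\le m}\lambda_{a^m(u),t}(w_j)\,\delta_jx_j\,du.$$
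Almost surely, the series $\sum w_jx_j^2$ and $\sum\delta_jx_j$ converge. As $m\to\infty$, we have $Q_{a^m(u)}\to Q_{a(u)}$ almost surely in $Z$. Hence the left side converges, and so does each filter coefficient. By (2.3), the terms with $j>m_0$ contribute at most $M_{(m_0,\infty)}(x)$, uniformly in $m$ and $u$. This bound tends to $0$ as $m_0\to\infty$, which proves (2.4).

Given $X$, the pairs (squared distance, label) are i.i.d., and the squared distances have the continuous distribution function $pF_1+(1-p)F_0$. This gives the law of $B$. Given $T$ as well, the $k$ pairs with squared distance below $T$, in random order, are i.i.d. from the law conditioned on that event. Their labels have odds $pF_1(T)/\{(1-p)F_0(T)\}$, and (2.5) follows from (2.4). ∎

### A.2 Proof of Lemma 1

Gaussian measures are log-concave [5], and $Q_a$ is a convex function of $Z$. So $\log F_a$ is concave.

**(a)** On $[0,t)$, the survival function of $U$ is $S(u)=F_a(t-u)/F_a(t)$. Its hazard rate $h(u)=(\log F_a)'(t-u)$ is nondecreasing and at least $h$. This gives the stochastic domination. Moreover,
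$$\frac{\lambda(\omega)}{2\omega(1-\lambda(\omega))}=\frac{\int h(u)S(u)e^{-u/2\omega}\,du}{\int S(u)e^{-u/2\omega}\,du}.$$
The right side is an average of $h(\cdot)$ under a law that increases with $\omega$ in the likelihood ratio order. The second claim follows.

**(b)** Let $\mathcal A=\{Q_a\le t\}$. Differentiating the Gaussian density gives $\partial\log F/\partial\sqrt{a_j}=\mathbb E[Z_j\mid\mathcal A]$. By (A.1), this equals $-\theta_j$, where $\theta_j=\lambda(w_j)\sqrt{a_j}$. Restrict $\theta$ to finitely many coordinates. Jensen's inequality gives
$$e^{|\theta|^2}\le\mathbb E\big[e^{-\langle\theta,Z\rangle}\mid\mathcal A\big]\le e^{|\theta|^2/2}/F.$$
Now let the number of coordinates grow.

**(c)** For $u\ge0$,
$$\log\mathbb E\,e^{-u(Z_j+\sqrt{a_j})^2}=-\tfrac12\log(1+2u)-\frac{a_ju}{1+2u}\le-u(1+a_j)+u^2(1+2a_j).$$
Hence $\mathbb P(Q_a\le\mathbb EQ_a-u)\le e^{-u^2/4v}$. With $\Lambda=\log(1/F)\ge\log(5/4)$, this gives $t\ge\mathbb EQ_a-2\sqrt{v\Lambda}$.

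The variance of $Q_a$ is $2v$. At $t'=\mathbb EQ_a+5\sqrt v$, Chebyshev's inequality therefore gives $F_a(t')\ge0.92\ge e^{-\Lambda/2}$. So $t'>t$, and by concavity
$$h\ge\frac{\Lambda/2}{5\sqrt v+2\sqrt{v\Lambda}}\ge\frac1{26}\sqrt{\Lambda/v}.$$

**(d)** Let
$$G_D=\mathbb P(\chi^2_D\le t)=\sum_{i\ge0}\frac{e^{-t/2}(t/2)^{D/2+i}}{\Gamma(D/2+i+1)}.$$
The series for $G_{D+2}$ is obtained by removing the first term, and consecutive terms have ratio $t/(D+2i+2)$. Therefore
$$\frac t{t+D+2}\le\frac{G_{D+2}}{G_D}\le\frac tD.$$
Let $N$ be Poisson with mean $|a|/2$. Then $F=\mathbb EG_{d+2N}$, and (A.1) gives $(1-\lambda(1))F=\mathbb EG_{d+2N+2}$.

For the upper bound, these facts give $1-\lambda(1)\le u:=\min\{1,t/d\}$. Keeping only $N=0$ and the event $\max_{j\le d}Z_j^2\le u$, we get
$$F\ge e^{-|a|/2}\big(2u/(\pi e)\big)^{d/2}.$$
So $u\le5F^{2/d}e^{|a|/d}$.

For the lower bound, reweight the law of $N$ by the decreasing function $G_{d+2N}$. The mean of $N$ remains at most $|a|/2$, so Jensen's inequality gives $1-\lambda(1)\ge t/(t+d+2+|a|)$. Finally, $F\le G_d\le(et/d)^{d/2}$ yields $t\ge(d/e)F^{2/d}$. Substituting proves the claim. ∎

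### A.3 Proof of Lemma 2

Chernoff's bound for the binomial law bounds the first probability by $\cosh(V/2)^{-k}$. The function $u\mapsto\log\cosh\sqrt u$ is concave and vanishes at $0$. Hence
$$\cosh(V/2)^k\ge\cosh(\sqrt kV/2)\ge\tfrac12e^{\sqrt k|V|/2}.$$

When $V=0$, each output has probability at least $1/4$. By Cauchy–Schwarz and a change of measure, under log-odds $V$ each output has probability at least
$$\tfrac1{16}\cosh(V/2)^{-2k}\ge\tfrac1{16}e^{-kV^2/4}.$$
This is at least $1/21$ when $|V|\le k^{-1/2}$. Monotonicity in $V$ gives the remaining cases. ∎

## Appendix B. Proof of the upper bounds

### B.1 Proof of Lemma 3

Put $\bar H=H(x^\perp)e^{2z^2/9}$. On $G\cap\{|y|\ge2\bar H\}$, the variable $V$ has the sign of $y$, and
$$\sqrt k\,|V|\ge\sqrt k\,\gamma|y|/2\ge|y|/(2\bar H).$$
By Lemma 2, the conditional probability of disagreeing with $\Phi^\star$ is then at most $2e^{-|y|/4\bar H}$. This bound exceeds $1$ when $|y|<2\bar H$, so it holds on all of $G$. By (2.1),
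$$\mathcal E(\Phi_{k,w})\le\mathbb P(G^c)+\mathbb E\big[|y|\,e^{-|y|/4\bar H}\big].$$

On $\{|z|\le2A\}$ we have $\bar H\le CH(x^\perp)$. The variable $y$ is independent of $x^\perp$ and has density at most $1/\Delta$. Integrating over $y$ bounds this part by $C\,\mathbb EH^2/\Delta$.

On $\{|z|>2A\}$ we have $|y|\ge\Delta$, so the integrand is at most $C\bar H^2/\Delta$. We conclude using independence and $\mathbb Ee^{4z^2/9}\le C$. ∎

### B.2 Proof of Theorem 1

**Step 1: reduction to $\mathbb R^d$.** Let $\Delta_d^2=\Delta^2-b_d^2$. Let $\mathcal E_d$ be the excess risk of $\Phi_{k,d}$ in the model where only the first $d$ coordinates are observed. Then
$$\mathcal E(\Phi_{k,d})=\beta(\Delta_d)-\beta(\Delta)+\mathcal E_d.$$
By (2.2) and (H), $|\beta'|$ is bounded above everywhere and bounded below on $[\Delta/2,\Delta]$. Hence
$$\beta(\Delta_d)-\beta(\Delta)\asymp\Delta-\Delta_d\asymp b_d^2/\Delta.\tag{B.1}$$

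If $b_d\ge\Delta/2$, then (B.1) and $\mathcal E\le C\Delta$ prove both Theorems 1 and 4. Otherwise $\Delta_d\ge\Delta/2$, and the $d$-dimensional model satisfies (H) with $2A$ in place of $A$. So for both theorems we may assume that $x,\delta\in\mathbb R^d$ and $b_d=0$. In this model,
$$|x^\perp|^2\le|a(r)|\le|x^\perp|^2+(|z|+\Delta/2)^2.\tag{B.2}$$

**Step 2: a lower bound on the filter.** For later use, allow any weights $w_1,\dots,w_d\in[1,2]$ in this step. Let $G=\{B\le3k/(2n)\}$.

On $G$, some $r_0\in\{0,1\}$ satisfies $F_{r_0}(T)\le3k/(2n)$. By (2.6), for $|r-r_0|\le1/\{16(1+M(x))\}$,
$$F_r(T)\le1.6\,k/n\le4/5,\qquad\text{and so}\qquad\log(1/F_r(T))\ge c\ell.$$
For these $r$, Lemma 1(a) and (c) give
$$\lambda_{a(r),T}(w_d)\ge\frac{2h}{1+2h},\qquad h\ge c\sqrt{\frac{\ell}{d+|x|^2}}.$$
Integrating over $r$, we obtain on $G$
$$\frac1{\bar\lambda_d}\le C\,(1+M(x))\sqrt{1+d/\ell}\ \sqrt{1+|x|^2/d}.\tag{B.3}$$

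**Step 3: conclusion.** Return to unit weights. All the $\bar\lambda_j$ equal a common $\bar\lambda$. Likewise the coefficients in (2.4) are all equal, so $M(x)$ may be replaced by $|L|=\Delta|z|$ in (2.6) and (B.3). We have
$$V-\bar\lambda y=-(1-\bar\lambda)\tau.\tag{B.4}$$
If $d\ge5$, then Lemma 1(d), (2.6) and (B.2) show that on $G$
$$1-\bar\lambda\le C(k/n)^{2/d}\exp\Big(\frac{|x^\perp|^2}d+\frac{(|z|+\Delta/2)^2}5+\Delta|z|\Big).$$
Since $1/5<2/9$, Lemma 3 applies with $\gamma=\bar\lambda$ and
$$H(x^\perp)=C\,\varepsilon_{k,d}\sqrt{1+|x^\perp|^2/d}\ \,e^{|x^\perp|^2/d}.$$
When $\tau=0$, the exponential factor can be dropped and no condition on $d$ is needed.

For $d\ge5$, the quantity $\mathbb Ee^{9|x^\perp|^2/(4d)}=(1-9/(2d))^{-(d-1)/2}$ is bounded uniformly in $d$. So $\mathbb EH^2\le C\varepsilon_{k,d}^2$ in both cases. By (2.7), $\mathbb P(G^c)\le6/k\le C\varepsilon_{k,d}^2/\Delta$. Together with $\mathcal E\le C\Delta$, this proves the theorem. ∎

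### B.3 Proof of Theorem 2

Condition on the first half of the sample. After whitening by $\Sigma$ and a rotation, $\widehat\Phi$ is a rule $\Phi_{k,w}$ on $\mathbb R^d$. Its weights are the eigenvalues of $\Sigma^{1/2}\widehat\Sigma^{-1}\Sigma^{1/2}$. Rescale them so that $w_d=1$ and $w_1=1+\kappa$.

Suppose first that $\kappa\le1$. Let $G=\{k/(2n)\le B\le3k/(2n)\}$, so that $\mathbb P(G^c)\le C/n$. The characteristic function of $Q_a$ at $\xi$ has modulus at most $(1+4\xi^2)^{-d/4}$. For $d\ge3$, Fourier inversion bounds the density of $Q_a$ by $C/\sqrt d$.

On $G$, (2.6) gives $F_r(T)\ge ce^{-M(x)}$. So the density of $U$ is at most $Ce^{M(x)}/\sqrt d$, and
$$\bar\lambda_1-\bar\lambda_d\le\frac{Ce^{M(x)}}{\sqrt d}\int_0^\infty\big(e^{-u/2w_1}-e^{-u/2w_d}\big)\,du\le\frac{C\kappa\,e^{M(x)}}{\sqrt d}.$$
By (2.3), $|V-\bar\lambda_dL|\le(\bar\lambda_1-\bar\lambda_d)M(x)$. We now use (B.3) and $M(x)\le M(x^\perp)+\Delta|z|$. Lemma 3 applies with $\gamma=\bar\lambda_d$ and
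$$H(x^\perp)=C\big(\kappa+\sqrt{d/n}\big)\,e^{3M(x^\perp)}\sqrt{1+|x^\perp|^2/d}.$$
The conditional excess risk is thus at most $C(\kappa^2+d/n)/\Delta$. If $\kappa>1$, it is at most $C\Delta\le C'/\Delta$.

It remains to show that $\mathbb E\min\{\kappa,1\}^2\le Cd/n$. Given the labels, $1+\kappa$ is the squared ratio of the extreme singular values of an $m\times d$ standard Gaussian matrix, with $m\in\{n-2,n-1\}$. By [10, Theorem II.13], these singular values all lie within $\sqrt d+u$ of $\sqrt m$ with probability at least $1-2e^{-u^2/2}$. So their largest relative deviation $\varrho$ from $\sqrt m$ satisfies $\mathbb E\varrho^2\le Cd/n$. Since $\min\{\kappa,1\}\le10\varrho$, the proof is complete. ∎

### B.4 Proof of Theorem 3

The Sobolev balls decrease with $s$, so we may assume $s\le2\alpha$. Condition (H) holds with $A$ depending on $R$ and $\tau$. In this proof $J=\lfloor c_0\log n\rfloor$, with $c_0$ chosen in Step 1.

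**Step 1: the size of $U$.** Let $\theta_j=\min\{1,w_j/w_J\}$. By (3.1),
$$\sum_j\theta_j\le CJ,\qquad\sum_{j\le J}\log(w_j/w_J)\le CJ.$$
The first bound gives $\mathbb E\exp(\sum_j\theta_jZ_j^2/4)\le e^{CJ}$. So, for a constant $C_1$ independent of $c_0$, the event
$$G=\Big\{B\le\frac{3k}{2n},\quad M(x)\le\frac{\log n}8,\quad\sum_j\theta_jx_j^2\le C_1J\Big\}$$
satisfies $\mathbb P(G^c)\le C/\sqrt n+e^{-J}$. Work on $G$, fix $r$, and write $a=a(r)$. Then $\sum_j\theta_ja_j\le CJ$, and $F_r(T)\le n^{-1/4}$ by (2.6).

The event that $w_j(Z_j+\sqrt{a_j})^2\le w_J$ for all $j\le J$ has probability at least
$$\prod_{j\le J}c\sqrt{w_J/w_j}\ e^{-a_j}\ge e^{-CJ}.$$
Independently, by Markov's inequality, with probability at least $1/2$,
$$\sum_{j>J}w_j(Z_j+\sqrt{a_j})^2\le2\sum_{j>J}w_j(1+a_j)\le CJw_J.$$
Hence $F_r(t')\ge e^{-C_2J}$ at $t'=C_2Jw_J$, for some $C_2$ independent of $c_0$.

Choose $c_0=1/(8C_2)$. Then $F_r(t')\ge n^{-1/8}$, so $t'>T$. Concavity gives $h\ge(\log n)/(8t')\ge c/w_J$. By Lemma 1(a),
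$$\mathbb EU\le Cw_J,\qquad\mathbb EU^2\le Cw_J^2,$$
uniformly in $r$.

**Step 2: the error in the score.** We have $y-V=\sum_j(1-\bar\lambda_j)\delta_jx_j$. For $j\le J$, write
$$1-\bar\lambda_j=\frac m{2w_j}-\varrho_j,\qquad m=\int_0^1\mathbb EU\,dr\le Cw_J.$$
Here $\varrho_j$ is an average of $e^{-u}-1+u$ at $u=U/(2w_j)$. It is therefore nondecreasing in $j$, and $0\le\varrho_j\le C(j/J)^{4\alpha}$.

Apply (2.3) to $(\varrho_j)$ on dyadic blocks, and to $(1-\bar\lambda_j)$ for $j>J$. On $G$ we get $|V-y|\le CS(x)$, where
$$S(x)=\Big|\sum_{j\le J}\frac{w_J}{w_j}\delta_jx_j\Big|+\sum_{i\ge0:\,2^i\le J}\Big(\frac{2^i}J\Big)^{4\alpha}M_{[2^i,2^{i+1})}(x)+M_{(J,\infty)}(x).$$

Recall that $\sum_jj^{2s}\delta_j^2\le4R^2$ and $s\le2\alpha$. At $x=Z$, the first term has variance at most $C\sum_{j\le J}(j/J)^{4\alpha}\delta_j^2\le CJ^{-2s}$. By Doob's inequality, the other terms have $L^2$ norm at most
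$$C\sum_{2^i\le J}(2^i/J)^{4\alpha}2^{-is}+CJ^{-s}\le CJ^{-s}.$$
The Cauchy–Schwarz inequality gives the same bound $CJ^{-s}$ for $S(\delta/\Delta)$. Since $S$ is a seminorm, $\mathbb ES(x^\perp)^2\le CJ^{-2s}$ and $S(x)\le S(x^\perp)+CJ^{-s}|z|$.

Lemma 3 with $\gamma=1$ and $H=C(S(x^\perp)+J^{-s}+k^{-1/2})$ gives $\mathcal E\le CJ^{-2s}$, because $\mathbb P(G^c)$ and $1/k$ decay polynomially in $n$. ∎

## Appendix C. Proof of the lower bounds

In the proofs of Theorems 4 and 5 we assume $\tau\ge0$. The case $\tau<0$ follows by exchanging the labels and changing $x$ to $-x$. The convention for tied votes plays no role: Lemma 2 is symmetric, and the proof of Theorem 5(b) produces strict majorities.

### C.1 Proof of Theorem 4

By Step 1 of Appendix B.2, we may work in $\mathbb R^d$ with $b_d=0$. Consider the event
$$\Omega_0=\Big\{B\ge\frac k{2n},\quad\frac{d-1}2\le|x^\perp|^2\le2d\Big\}.$$
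It is independent of $y$. By (2.7), its probability is bounded below by an absolute constant.

On $\Omega_0\cap\{0<y\le\Delta\}$, the variable $z$ is bounded. So (2.6) and (B.2) give
$$F_r(T)\ge ck/n,\qquad(d-1)/2\le|a(r)|\le Cd.$$
Lemma 1(b) and (d), together with $\bar\lambda\le1$, yield
$$\bar\lambda\le C(1+d/\ell)^{-1/2},\qquad1-\bar\lambda\ge c(k/n)^{2/d}.$$
These bounds also hold for $k=n$, where $\bar\lambda=0$. By (B.4),
$$V\le C(1+d/\ell)^{-1/2}\,y-c\,\tau(k/n)^{2/d}.$$
Hence $V\le k^{-1/2}$ whenever $0<y\le y_0:=\min\{\Delta,c'\varepsilon_{k,d}\}$, for a small enough constant $c'$.

On this set $\Phi^\star=1$, while by Lemma 2 the kNN rule outputs $0$ with probability at least $1/21$. The density of $y$ is at least $c/\Delta$ on $[0,\Delta]$. So (2.1) gives $\mathcal E\ge cy_0^2/\Delta$. ∎

### C.2 Proof of Corollary 2

Take $g=0$ and $f=\frac R2(\varphi_1+(d+1)^{-s}\varphi_{d+1})$ in Theorem 4. This gives
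$$\mathcal W(\Phi_{k,d})\ge c\min\{1,\ d^{-2s}+\varepsilon_{k,d}^2\}.$$
Theorem 1 gives the reverse inequality under its conditions on $k$ and $d$. The first claim follows by minimizing $d^{-2s}+1/k+d/(k\ell)$ over $d$.

If $\tau=O(n^{-1/2})$, the lower bound follows from $k\ell\le n$. The upper bound is attained with the choices of Corollary 1.

Let $|\tau|=n^{-q}$. If $d\le\log n$, then $d^{-2s}$ already exceeds the claimed rate. Otherwise $(k/n)^{4/d}\ge e^{-4}$, so $\varepsilon_{k,d}^2\ge cd\tau^2/\log n$, and minimizing over $d$ gives the lower bound. For the upper bound take $k=\lceil n^{2q}\rceil$ and $d=\lceil(n^{2q}\log n)^{1/(2s+1)}\rceil$.

Let $\tau\ne0$ be fixed, and put $D=\log n/(s\log\log n)$. If $d\le4D$, the term $d^{-2s}$ gives the lower bound. Otherwise $\varepsilon_{k,d}^2\ge\tau^2n^{-4/d}\ge\tau^2(\log n)^{-s}$, which is larger than the claimed rate. For the upper bound take $k=\lceil\sqrt n\,\rceil$ and $d=\lfloor D/2\rfloor$. Then $\varepsilon_{k,d}^2\le C(\log n)^{-4s}$. ∎

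### C.3 Proof of Theorem 5

For $2\le j\le J$, consider $g=0$ and $f=\frac R2(\varphi_1+j^{-s}\varphi_j)$. This pair belongs to the class defining $\mathcal W$. For $0<\theta\le1/4$, let
$$\Omega=\Big\{1\le x_j\le2,\quad0<y\le\theta\delta_j,\quad\sum_{i\le J,\ i\ne1,j}x_i^2\ge J/2\Big\}.$$
The third condition is independent of the first two and has probability at least $1/2$ for large $n$. The density of $(x_j,y)$ is bounded below on $[1,2]\times[0,R]$. Therefore
$$\mathbb E\big[\tanh(y/2)\,\mathbf 1_\Omega\big]\ge c\,(\theta\delta_j)^2.\tag{C.1}$$

Given $X$, define $t_0$ by $pF_1(t_0)+(1-p)F_0(t_0)=n^{-2}$. With probability at least $1-1/n$, all the squared distances exceed $t_0$.

On $\Omega$, the quantity $M(x)$ is bounded. So (2.6) gives $F_r(t)\ge n^{-3}$ for all $t\ge t_0$ and all $r$. Also $a_i(r)=x_i^2$ for $i\ne1,j$. Lemma 1(b) then yields $\lambda_{a(r),t}(w_J)^2\,J/2\le6\log n$, so that
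$$\lambda_{a(r),t}(w_J)\le1/2\qquad\text{on }\Omega,\text{ for all }t\ge t_0\text{ and }r\in[0,1].\tag{C.2}$$

**Unbalanced classes.** Let $\tau>0$, $j=J$ and $\theta=1/4$. On $\Omega$ we have $\delta_1x_1=y+\tau-\delta_Jx_J>0$ for large $n$. By (2.4) and (C.2), for all $t\ge t_0$,
$$\log\frac{pF_1(t)}{(1-p)F_0(t)}\le\delta_1x_1+\frac{\delta_Jx_J}2-\tau=y-\frac{\delta_Jx_J}2\le-\frac{\delta_J}4.\tag{C.3}$$
So $V\le0$ on $\Omega\cap\{T\ge t_0\}$, whereas $\Phi^\star=1$. Lemma 2 and (C.1) give $\mathcal E\ge c\delta_J^2$. This proves (a) when $\tau\ne0$.

**Anisotropic weights.** Suppose that $w_j\le w_1/2$. Take $\theta=w_J/(4w_j)$, with the convention $\theta=1/4$ when $j=J$. Write $\lambda=\lambda_{a(r),T}$, and work on $\Omega\cap\{T\ge t_0\}$.

By Lemma 1(a), the ratio $\lambda/(1-\lambda)$ at $w_j$ is at most half its value at $w_1$. Rearranging,
$$\lambda(w_1)-\lambda(w_j)\ge\tfrac12\lambda(w_1)\,(1-\lambda(w_j)).$$
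The concavity of $u\mapsto1-e^{-u}$ and (C.2) give
$$1-\lambda(w_j)\ge4\theta\,(1-\lambda(w_J))\ge2\theta.$$
Integrating over $r$ gives $\bar\lambda_1-\bar\lambda_j\ge\theta\bar\lambda_1$. Since $\tau\ge0$,
$$V=\bar\lambda_1L-\tau-(\bar\lambda_1-\bar\lambda_j)\delta_jx_j\le\bar\lambda_1(y-\theta\delta_j)\le0.$$
As before, $\mathcal E\ge c(\theta\delta_j)^2$.

Taking $j=J$ completes the proof of (a). Under (3.1), we may also take a fixed $j$ with $w_j\le w_1/2$, which gives $\mathcal E\ge cJ^{-4\alpha}$. The two choices together prove (c).

**Arbitrary selection of $k$.** Return to the unbalanced case, and set $v=\delta_J/4$. For large $n$ we have $v\le\tau$. Fix $X\in\Omega$. We show that, with probability at least $cv$, all values of $k$ give the wrong label simultaneously.

Let $G_0=(1-p)F_0$, $G_1=pF_1$ and $\widetilde G_1=\min\{p,e^{-v}G_0\}$. The function $\widetilde G_1$ has total mass $p$, because $v\le\tau$. By (C.3), $\widetilde G_1\ge G_1$ on $[t_0,\infty)$. Replace each squared distance $D$ of class $1$ by
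$$\widetilde D=\inf\{t:\widetilde G_1(t)\ge G_1(D)\}.$$
With probability at least $1-1/n$, this moves every point of class $1$ closer to $X$.

In the modified sample, $d\widetilde G_1\le e^{-v}dG_0$. Given the distances, the labels are thus independent, with odds at most $e^{-v}$. Let $S_m$ be the number of ones minus the number of zeros among the first $m$ modified neighbors. Then $e^{vS_m}$ is a supermartingale.

The first label is $0$ with probability at least $1/2$. Given this, the maximal inequality shows that $S_m\le-1$ for all $m\ge1$ with probability at least $1-e^{-v}$. Moving the points of class $1$ back can only remove them from a ball centered at $X$. So, with probability at least $\frac12(1-e^{-v})-1/n\ge cv$, label $0$ has a strict majority among the $k$ nearest neighbors for every $k$.

Combining this with (2.1) and (C.1) gives $\mathcal E(\Phi_{\hat k,w})\ge c\delta_J^3$, which is (b). ∎
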